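\documentclass[fleqn,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Pb}{P}
\DeclareMathOperator{\Hb}{H}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Bin}{Bin}

\title{\textbf{A Short Proof of the Phase Transition\\ in the Minimization of Random Hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\B_{n,m,p}$ consist of $m$ independent random subsets of $n$ vertices, each containing every vertex independently with probability $p$. Bl\"asius, Friedrich, and Schirneck determined the expected number of its inclusion-wise minimal edges up to constant factors. It is linear in $m$ up to $m=1/(1-p)^{(1-p)n}$ and follows an entropy formula afterwards. We give a short, self-contained proof of this theorem and of the two results behind it, a characterization by the binomial distribution and a tight Chernoff--Hoeffding bound. The proof rests on two lemmas and one change of measure. The only concentration bound it uses is Chebyshev's inequality, and it needs neither Stirling's formula nor a normal approximation.
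\end{abstract}

\section{Introduction}

Many questions about a hypergraph, such as which sets hit all of its edges, depend only on the edges that contain no smaller edge. These form the \emph{minimization}. Motivated by data profiling and the Orthogonal Vectors problem, Bl\"asius, Friedrich, and Schirneck~\cite{BFS} asked how large it is in the random multi-hypergraph $\B_{n,m,p}$. They found a phase transition at $m^*=1/(1-p)^{(1-p)n}$. Below $m^*$, a constant fraction of the edges is expected to be minimal. Above it, the expected size grows more slowly, peaks at order $(1+p)^n/\sqrt n$, and finally drops to $1$.

Their proof has two parts and passes through twenty auxiliary statements. The first part reduces the problem to a binomial tail. It sums over all subsets of the vertices, and so has to control repeated edges and the effect of conditioning on a set being sampled. The second part estimates the tail. It starts with integer thresholds, where it combines Stirling-type bounds, an inequality of Klar~\cite{Klar}, and a separate argument close to the mean. A monotonicity analysis then transfers the result to real thresholds.

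We simplify both parts. In the first, we sum over the $m$ trials instead of the $2^n$ sets. A trial that contains no other trial is automatically not a repetition, so distinct edges never have to be counted. In the second, we move the mean of the binomial distribution to the real threshold. The change of measure produces the exponential factor exactly, and rounding costs only one factor of a geometric series. It remains to know that the point probabilities next to the mean have order $1/\sqrt n$, which follows from a telescoping sum. No strength is lost, and the tail bound comes with explicit constants and an explicit range of $n$.

\subparagraph*{Related Work.}
The three theorems and the corollary below are due to~\cite{BFS}, and we know of no other proof of the first two. We keep three ideas from that paper: splitting the edges at a critical cardinality, summing a doubly exponentially decaying series above it, and using the empty edge for very large $m$.

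Conditioning on one sample is the standard way to count the maxima of random vectors, see Barndorff-Nielsen and Sobel~\cite{BNS}. Jacobovic and Zuk~\cite{JZ} apply it to Bernoulli vectors. Their formulas for strong and weak maxima correspond to the two counts in the proof of Lemma~\ref{lem:trials}. They also locate the threshold at which a given sample stops being a maximum, but do not determine the order of magnitude beyond it.

The change of measure goes back to Cram\'er~\cite{Cramer}. Bahadur and Ranga Rao~\cite{BR} combined it with normal approximation to find the factor missing from the Chernoff bound. Binomial tail estimates more precise than ours were given by McKay~\cite{McKay} and by Zhu, Li, and Hayashi~\cite{ZLH}; the latter are tight within a factor of $89/44$ at integer thresholds. The telescoping sum is de Moivre's, see Diaconis and Zabell~\cite{DZ}. The mean absolute deviation that it evaluates was bounded sharply by Berend and Kontorovich~\cite{BK}, and Pelekis and Ramon~\cite{PR} used such bounds to estimate the probability of exceeding the mean. Our contribution is to combine these classical ideas into a short proof. We do not rely on any of the cited results.

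\subparagraph*{Outline.}
Section~\ref{sec:results} states the results and Section~\ref{sec:prelims} lists three elementary inequalities. The tail bound is proven in Section~\ref{sec:tail} and the reduction to it in Section~\ref{sec:trials}. Section~\ref{sec:size} derives the main theorems, and Section~\ref{sec:conclusion} closes with some remarks.

\section{Model and Main Results}\label{sec:results}

Let $n$ and $m$ be positive integers. The edges of $\B_{n,m,p}$ are the outcomes $S_1,\dots,S_m$ of independent \emph{trials}, each of which selects every vertex of $\{1,\dots,n\}$ independently with probability $p$. We write $N=|\min(\B_{n,m,p})|$ for the number of distinct inclusion-wise minimal sets among them. For $p\in\{0,1\}$ all trials agree and $N=1$. From now on, we fix $0<p<1$, put $q=1-p$, and let $X\sim\Bin(n,p)$. The parameter $\alpha\ge0$ is defined by
\[
  m=q^{-\alpha n}.
\]
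Constants in asymptotic notation may depend on $p$ and, where it occurs, on $\varepsilon$. They never depend on $n$, $m$, or $\alpha$.

The first theorem relates the minimization to the binomial distribution.

\begin{theorem}[{\cite[Theorem~1]{BFS}}]\label{thm:binomial}
Fix $\varepsilon>0$ and let $c=1/\ln(1/q)$.
\begin{enumerate}[\upshape(i)]
\item If $\alpha\le1-\varepsilon$, then $\E[N]=\Theta(m)\cdot\Pb[X\le(1-\alpha)n]$.
\item If $\alpha\ge1+(c\ln n)/n$, that is, $mq^n\ge n$, then $1\le\E[N]\le1+(2/e)^n$.
\end{enumerate}
\end{theorem}

The main theorem describes the phase transition at $\alpha=1-p$. Here $\Hb(x)=-x\log_2x-(1-x)\log_2(1-x)$, and we read $1/0$ as $\infty$ throughout.

\begin{theorem}[{\cite[Theorem~2]{BFS}}]\label{thm:main}
Fix $\varepsilon>0$.
\begin{enumerate}[\upshape(i)]
\item If $\alpha\le1-p$, then $\E[N]=\Theta(m)$.
\item If $1-p\le\alpha\le1-\varepsilon$, then
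\[
  \E[N]=\Theta(1)\cdot\min\!\left(1,\frac{1}{(\alpha-(1-p))\sqrt{(1-\alpha)n}}\right)\cdot2^{(\Hb(\alpha)+(1-\alpha)\log_2p)\,n}.
\]
The last factor equals $\bigl(p^{1-\alpha}/((1-\alpha)^{1-\alpha}\alpha^\alpha)\bigr)^n$.
\end{enumerate}
\end{theorem}

The link between the two is a tail bound in terms of the Kullback--Leibler divergence $\D(x\,\|\,p)=x\log_2\frac xp+(1-x)\log_2\frac{1-x}{q}$.

\begin{theorem}[{cf.\ \cite[Theorem~3]{BFS}}]\label{thm:tail}
Let $x\in(0,1)$ be a real number with $nx(1-x)\ge4$.
\begin{enumerate}[\upshape(i)]
\item If $x\le p$ and $\varphi=\min\bigl(1,\,1/((p-x)\sqrt{xn})\bigr)$, then
\[
  \frac{xq}{48}\,\varphi\cdot2^{-\D(x\|p)n}\le\Pb[X\le xn]\le\varphi\cdot2^{-\D(x\|p)n}.
\]
\item If $x\ge p$ and $\psi=\min\bigl(1,\,1/((x-p)\sqrt{(1-x)n})\bigr)$, then
\[
  \frac{(1-x)p}{48}\,\psi\cdot2^{-\D(x\|p)n}\le\Pb[X\ge xn]\le\psi\cdot2^{-\D(x\|p)n}.
\]
\end{enumerate}
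\end{theorem}

In~\cite{BFS}, the theorem is stated for $\varepsilon\le x\le1-\varepsilon$ and large $n$, and the explicit constants in (i) are $\varepsilon q^{3/2}e^{-1/(2q)}/32$ and $1$. The version above implies this, since $32\sqrt e>48$.

\begin{corollary}[{\cite[Lemma~27]{BFS}}]\label{cor:max}
We have $\max_{m\ge1}\E[N]=\Theta((1+p)^n/\sqrt n)$, and this order is reached at $m=\lceil q^{-n/(1+p)}\rceil$.
\end{corollary}

\section{Preliminaries}\label{sec:prelims}

For an integer $m\ge1$ and $0\le y\le1$, the inequality $1+z\le e^z$ gives
\begin{equation}\label{eq:powers}
  (1-1/m)^{m-1}\ge1/e\qquad\text{and}\qquad(1-y)^{m-1}\le e^{1-my},
\end{equation}
where $0^0=1$. For an integer $L\ge1$ and $0<r\le1$, we have
\begin{equation}\label{eq:geometric}
  \sum_{j=0}^{L-1}r^j\ge\frac12\min\!\left(L,\frac1{1-r}\right).
\end{equation}
Indeed, if $r^L\ge1/2$, then every term is at least $1/2$. Otherwise, the sum is $(1-r^L)/(1-r)\ge1/(2(1-r))$.

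\section{The Chernoff--Hoeffding Theorem}\label{sec:tail}

We first estimate a binomial distribution next to its mean and then reduce the tail to this case.

\begin{lemma}\label{lem:mean}
Let $Y\sim\Bin(n,x)$ have standard deviation $\sigma=\sqrt{nx(1-x)}\ge2$. Put $a_i=\Pb[Y=i]$ and $k=\lfloor xn\rfloor$. Then $a_i\le1/(2\sigma)$ for all $i$, and $a_{k-j}\ge1/(12\sigma)$ for all integers $0\le j\le\sigma/2$.
\end{lemma}

\begin{proof}
Let $t=xn$. From $(1-x)\,i\,a_i=x(n-i+1)\,a_{i-1}$ we get $(t-i)a_i=x(n-i)a_i-x(n-i+1)a_{i-1}$. Summing gives de Moivre's identity
\begin{equation}\label{eq:moivre}
  \sum_{i=0}^{\ell}(t-i)\,a_i=x(n-\ell)\,a_\ell=\bigl(\sigma^2+x(t-\ell)\bigr)\,a_\ell\qquad(0\le\ell\le n).
\end{equation}
The left side is largest at $\ell=k$, where it equals $\mu=\frac12\E|Y-t|\le\sigma/2$. Hence
\[
  a_\ell\le\mu/\sigma^2\le1/(2\sigma)
\]
for $\ell\le t$. The same holds for $\ell\ge t$, as passing to $n-Y$ changes neither $\sigma$ nor $\mu$.

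By Chebyshev's inequality, the integers within distance less than $2\sigma$ of $t$ carry mass at least $3/4$. There are at most $4\sigma+1\le9\sigma/2$ of them and each has mass at most $\mu/\sigma^2$, so $\mu\ge\sigma/6$.

Now take $\ell=k-j$ with $0\le j\le\sigma/2$. Note that $\ell\ge0$ since $\sigma/2\le\sigma^2\le t$. The left side of~\eqref{eq:moivre} falls short of $\mu$ by $j$ terms, each at most $j\mu/\sigma^2$. It is thus at least $3\mu/4\ge\sigma/8$. The right side is at most $(\sigma^2+\sigma/2+1)\,a_\ell\le\frac32\sigma^2a_\ell$. This shows $a_\ell\ge1/(12\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Statement (ii) is Statement (i) for $n-X$, so let $x\le p$. We keep the notation of the lemma and its proof, and set
\[
  r=\frac{xq}{p(1-x)}\in(0,1].
\]
For every $0\le i\le n$, whether or not $t=xn$ is an integer,
\[
  \frac{\Pb[X=i]}{a_i}=\Bigl(\frac px\Bigr)^{i}\Bigl(\frac q{1-x}\Bigr)^{n-i}=2^{-\D(x\|p)n}\,r^{t-i}.
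\]
Therefore,
\[
  \Pb[X\le t]=2^{-\D(x\|p)n}\cdot T,\qquad\text{where}\quad T=r^{t-k}\sum_{j=0}^{k}r^j\,a_{k-j}.
\]
Clearly $T\le1$, and the upper bound of Lemma~\ref{lem:mean} gives $T\le\beta$ for $\beta=1/(\sigma(1-r))$. In the other direction, we use $r^{t-k}\ge r$ and keep only the terms with $j\le\sigma/2$. There are more than $\sigma/2$ of them, so Lemma~\ref{lem:mean} and~\eqref{eq:geometric} give
\[
  T\ge\frac{r}{24\sigma}\min\!\left(\frac\sigma2,\frac1{1-r}\right)\ge\frac r{48}\min(1,\beta).
\]
Finally, $1-r=(p-x)/(p(1-x))$ means that $\beta=p\sqrt{1-x}/((p-x)\sqrt{xn})$. Hence $p\sqrt{1-x}\,\varphi\le\min(1,\beta)\le\varphi$, and the claim follows from $rp\sqrt{1-x}\ge xq$.
\end{proof}

\section{Trials and Minimality}\label{sec:trials}

From here on, let $t=(1-\alpha)n$. A trial falls inside a given set of cardinality $i$ with probability
\[
  q^{n-i}=q^{t-i}/m.
\]
So $t$ is the cardinality at which a set is expected to contain one of the $m$ trials.

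\begin{lemma}\label{lem:trials}
For all $n$ and $m$ and every integer $k\ge0$,
\[
  \frac me\,\Pb[X\le t]\le\E[N]\le m\Pb[X\le k]+m\sum_{i>k}\Pb[X=i]\,\exp\bigl(1-q^{t-i+1}\bigr).
\]
\end{lemma}

\begin{proof}
Call the $j$-th trial \emph{strong} if $S_\ell\subseteq S_j$ holds for no $\ell\ne j$, and \emph{weak} if $S_\ell\subsetneq S_j$ holds for no $\ell$. The strong trials give pairwise different minimal edges, and every minimal edge comes from a weak trial. By symmetry,
\[
  m\Pb[\text{trial $1$ is strong}]\le\E[N]\le m\Pb[\text{trial $1$ is weak}].
\]
Condition on $S_1$ and let $i=|S_1|$, which is distributed as $X$. If $i\le t$, then by~\eqref{eq:powers} the first trial is strong with probability
\[
  (1-q^{n-i})^{m-1}\ge(1-1/m)^{m-1}\ge1/e.
\]
If $i>k$, fix a vertex $v\in S_1$. The first trial can be weak only if no other trial falls inside $S_1\setminus\{v\}$. Again by~\eqref{eq:powers}, this has probability
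\[
  (1-q^{n-i+1})^{m-1}\le\exp\bigl(1-q^{t-i+1}\bigr).
\]
For $i\le k$, we bound the probability of being weak by $1$. Averaging over $S_1$ gives both inequalities.
\end{proof}

\section{Size of the Minimization}\label{sec:size}

\subsection{Binomial Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
(i) The lower bound is part of Lemma~\ref{lem:trials}. For the upper bound, take $k=\lfloor t\rfloor$. If $k\le i<n$, then $i+1>t\ge\varepsilon n$ and thus
\[
  \frac{\Pb[X=i+1]}{\Pb[X=i]}=\frac{(n-i)\,p}{(i+1)\,q}\le\frac1{\varepsilon q}.
\]
It follows that $\Pb[X=k+j]\le(\varepsilon q)^{-j}\Pb[X\le t]$ for $j\ge1$. Since $t-(k+j)+1<2-j$, Lemma~\ref{lem:trials} yields
\[
  \E[N]\le m\Pb[X\le t]\cdot\Bigl(1+\sum_{j\ge1}(\varepsilon q)^{-j}\exp\bigl(1-q^{2-j}\bigr)\Bigr).
\]
The series depends only on $p$ and $\varepsilon$. It converges because $q^{2-j}$ grows exponentially in $j$.

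(ii) We always have $1\le N\le2^n$, and $N=1$ if some trial is empty. The probability that none is empty is $(1-q^n)^m\le e^{-mq^n}\le e^{-n}$.
\end{proof}

\subsection{Phase Transition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both statements, each $n$ admits only finitely many $m$, and both sides are positive. We may therefore assume that $n$ is large.

(i) Here $t\ge pn$. Lemma~\ref{lem:trials} and Theorem~\ref{thm:tail} at $x=p$ give
\[
  m\ge\E[N]\ge\frac me\,\Pb[X\le pn]\ge\frac{pq}{48e}\,m.
\]

(ii) Put $x=1-\alpha\in[\varepsilon,p]$, so that $nx(1-x)\ge n\varepsilon q\ge4$. Theorems~\ref{thm:binomial}\,(i) and~\ref{thm:tail}\,(i) show $\E[N]=\Theta(1)\cdot\varphi\cdot m\,2^{-\D(x\|p)n}$. The factor $\varphi$ is the minimum in the statement, and
\[
  m\,2^{-\D(x\|p)n}=q^{-\alpha n}\Bigl(\frac p{1-\alpha}\Bigr)^{(1-\alpha)n}\Bigl(\frac q\alpha\Bigr)^{\alpha n}=2^{(\Hb(\alpha)+(1-\alpha)\log_2p)\,n}.\qedhere
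\]
\end{proof}

The two lemmas also give the maximum. The upper bound has to cover all $m$, including those with $\alpha$ close to $1$ that the theorems leave out.

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Let $n$ be large. The stated $m$ has $\alpha=1/(1+p)+O(1/n)$, and $1/(1+p)$ lies strictly between $1-p$ and $1$. At this point, the smooth function $\Hb(\alpha)+(1-\alpha)\log_2p$ has the value $\log_2(1+p)$. So Theorem~\ref{thm:main}\,(ii) gives $\E[N]=\Theta((1+p)^n/\sqrt n)$.

Now let $m$ be arbitrary. By Theorem~\ref{thm:binomial}\,(ii), we may assume $m\Pb[X=0]=mq^n<n$. With $\lambda_i=q^{t-i}$ and $Y\sim\Bin(n,p/(1+p))$, we have $m\Pb[X=i]=(1+p)^n\Pb[Y=i]\,\lambda_i$. Lemma~\ref{lem:trials} for $k=0$ and Lemma~\ref{lem:mean} imply
\[
  \E[N]\le n+O\!\left(\frac{(1+p)^n}{\sqrt n}\right)\cdot\sum_{i=1}^n\lambda_i\,e^{-q\lambda_i}.
\]
The sum is $O(1)$, because its terms are $O(\min(\lambda_i,1/\lambda_i))$ and the $\lambda_i$ form a geometric progression with ratio $1/q$.
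\end{proof}

\section{Conclusion}\label{sec:conclusion}

The phase transition comes down to two facts. A trial of cardinality at most $(1-\alpha)n$ is minimal with at least constant probability, and above that cardinality the probability decays doubly exponentially. A binomial tail is an exponential factor times a geometrically weighted sum of point probabilities next to the mean. The restriction $\alpha\le1-\varepsilon$ in Theorem~\ref{thm:binomial}\,(i) enters only through the ratio of consecutive binomial probabilities, and it cannot be dropped~\cite[Lemma~26]{BFS}. Lemma~\ref{lem:trials} and Theorem~\ref{thm:tail} have no hidden constants, so they may also be useful when $p$ varies with $n$.

\end{document}
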